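\documentclass[letterpaper,prl,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Nex}{N_{\rm ex}}

\begin{document}

\title{Topological Bloch-state defects of interacting fermions and their Hall conductance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vortices in the pseudo-spin texture of a Bloch band can be imaged by modulating an optical lattice off resonance and recording the momentum distribution. This method has been limited to free fermions, to two sublattices and to the azimuthal phase. Here, we show that in a broad class of lattices with $N$ sublattices the response to $N-1$ modulations fixes the entire one-body density matrix, at any temperature and any strength of the density interactions. The interaction stays on and need not be known. We then prove that for a weakly depleted ground state these data give the exact many-body Chern number once the gap exceeds a multiple of $\delta^{1-\varepsilon}$, where $\delta$ is the depletion read from the same images. A solvable Hall insulator without any texture shows that the exponent cannot be raised above one.
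\end{abstract}

\maketitle

Two crystals with the same dispersion can differ in their transport, because their Bloch states can twist differently across the Brillouin zone \cite{TKNN,Berry}. With two sublattices, the twist is encoded in a few topological defects, the vortices of the sublattice pseudo-spin. For free fermions a signed count of these defects is the Hall conductance. Interacting fermions do not occupy individual Bloch states, but their one-body density matrix $\rho$ still defines a texture with vortices. One would like to know how to observe these defects and when they still determine the transport.

Ultracold atoms give access to global invariants through drifts and dichroism \cite{Aidelsburger,Asteria}, and to the Bloch states of two or three bands through time-of-flight (ToF) tomography \cite{Alba,Hauke,Flaeschner,Kemp}. Tarnowski \emph{et al.}\ \cite{Tarnowski} located the defects of a hexagonal lattice by weak off-resonant modulation, and named interactions and further bands as open directions. Zheng \emph{et al.}\ \cite{Zheng} proposed to measure $\rho$ for two interacting bands by quenches with the interaction switched off. Other schemes use site-resolved control or matter-wave optics \cite{Ardila,Gluza,Weitenberg}. The topology of $\rho$ has been identified with that of the many-body state in a quasiparticle approximation \cite{Zheng} or by adiabatic continuity \cite{Hannukainen}. Single-particle formulas for the Hall conductance can, however, fail \cite{Neupert,Simon,Zhao,Markov}. The Hall conductance is known to be locally computable from many-body data \cite{Kapustin}, but we know of no quantitative criterion that says when $\rho$ suffices.

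Here, we treat both the measurement and its meaning analytically. We show that the two quadratures of the modulated ToF signal obey sum rules from which the interaction drops out, and that they can be inverted for all of $\rho$. We then bound the difference between the Chern number of the measured texture and the many-body Chern number. The bound is nonperturbative, uniform in the system size and optimal in its exponent. All proofs are given in the supplemental material.

We consider fermions on $L\times L$ unit cells with periodic boundaries, and set $\hbar=1$. A site $x$ lies at $\ve x=\ve R+\bm\tau_a$, where the sublattices $a=1,\dots,N$ have distinct positions $\bm\tau_a$ in the cell. The Hamiltonian
\begin{align}
H=\sum_{x,y}h_{xy}c_x^\dag c_y+\frac12\sum_{x\ne y}U_{xy}n_xn_y \label{eq:H}
\end{align}
has finite range $r$ and Bloch matrix $h_{ab}(\ve p)$. Its local energy scale $\Lambda$ is the largest sum of the moduli of all coefficients that involve one site. A conserved spin may be present, and its components are then imaged separately. We want to obtain
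\begin{align}
\rho_{ab}(\ve p)=\ave{c^\dag_{\ve p,b}c_{\ve p,a}},\qquad z_a(\ve p)=\sum_b\rho_{ab}(\ve p).
\end{align}
As usual, we take the expansion to be ballistic and divide out a known Wannier envelope. The ToF density is then $n(\ve p)=\sum_az_a(\ve p)$.

In order to separate the $z_a$, we modulate the energy of one sublattice, as has been realized in multi-frequency lattices \cite{Kosch}. For $t>0$ we add $\lambda\sin(\omega t)N_a$ to $H$, where $N_a$ counts the atoms on sublattice $a$. The initial state is any state that commutes with $H$. To first order in $\lambda$ and for blue detuning, $\omega\gg\Lambda$, the ToF density consists of a slow background and the oscillation
\begin{align}
-\frac{\lambda}{\omega}\Big[\alpha_a(\ve p)\cos\omega t+\frac{\beta_a(\ve p)}{\omega}\sin\omega t\Big], \label{eq:osc}
\end{align}
where
\begin{align}
\alpha_a=2\im z_a,\qquad
\beta_a=2\re\sum_{b\neq a}\big(h_{ab}z_b-h_{ba}z_a\big). \label{eq:sum}
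\end{align}
Neither $U_{xy}$, nor the temperature, nor the on-site energies appear here. Eight modulation times within two driving periods yield $\alpha_a$ and $\beta_a/\Lambda$ with errors $O(\Lambda^2/\omega^2)$, uniformly in $\ve p$, in $L$ and in the state.

Equations~(\ref{eq:sum}) can be inverted pixel by pixel. The first gives $\im z_a$. In the second, $\re z_a$ is acted on by the Laplacian of the graph of sublattices with weights $-\re h_{ab}(\ve p)$. Let $\mathcal W(\ve p)$ be a principal minor of order $N-1$ of this Laplacian. Wherever $\mathcal W\ne0$, the static image and $N-1$ modulations determine all $z_a$. The values of $z_a$ in $N$ suitable Brillouin zones, which lie in the same images, then determine every element of $\rho$. If the sublattices are connected by real tunneling amplitudes of one sign, $\mathcal W$ is nonzero on an open dense set of momenta. This covers the hexagonal, Haldane, Lieb and kagome lattices at any filling.

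For the hexagonal lattice a single modulation suffices:
\begin{align}
\alpha_A=2\im\rho_{AB},\qquad \beta_A=2(\rho_{BB}-\rho_{AA})\re h_{AB}. \label{eq:two}
\end{align}
The first quadrature, read in two zones, gives the azimuthal phase $\phi={\rm Arg}(-\rho_{BA})$ of the interacting system. Unlike in Ref.~\cite{Tarnowski}, there is no distortion factor and no sublattice offset is needed. The second quadrature gives the polar component, and with it the sublattice on which each defect is polarized.

In a second step, we ask what these data imply for transport. We now allow any translation-invariant, number-conserving $H$ whose terms have range $r$ and contain at most $d$ fermion operators. Spin is counted among the $N$ orbitals, whose positions may coincide. We assume that at the given particle number, and for every boundary twist $\bm\theta$, the ground state $\Psi$ is unique and has a gap of at least $\gamma$. The twist-averaged Hall conductance, in units of the conductance quantum, is then an integer $C$, the many-body Chern number \cite{NTW,Avron}.

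Let $P(\ve q)$ be any smooth family of band projectors, for example a fit to the measured $\rho$. Let $C_P$ be its Chern number and $Q=1-P$. The depletion
\begin{align}
\delta=\max_{\bm\theta}\frac1{L^2}\sum_{\ve k}\Tr\big[Q\rho+P(1-\rho)\big](\ve k+\bm\theta) \label{eq:delta}
\end{align}
is the number of particles outside these bands plus holes inside them, per unit cell. It differs from its value at zero twist by $O(\Lambda/\gamma L)$, so it is measurable in a large system. Our central result is that for every $0<\varepsilon<1$
\begin{align}
|C-C_P|\le M\Big(\delta+\frac{\Lambda}{\gamma}\,\delta^{1-\varepsilon}\Big). \label{eq:main}
\end{align}
The constant $M$ depends only on $\varepsilon$, $P$, $r$, $d$ and the lattice. Whenever the right-hand side is below one, $C=C_P$ exactly. We assume neither long-lived quasiparticles nor a gapped path to a free system.

Consider two sublattices, with one band of $P$ per spin component, $\|\rho-P\|<1/2$ and isolated defects. The conclusion then reads
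\begin{align}
C=\sum_{i:\ \rho_{BB}>\rho_{AA}}\nu_i=-\sum_{i:\ \rho_{AA}>\rho_{BB}}\nu_i , \label{eq:count}
\end{align}
where $\nu_i$ is the winding number of $\phi$ at defect $i$ and the sums include all spin components. In particular, the complete annihilation of the defects seen in Ref.~\cite{Tarnowski} cannot occur in an interacting Hall insulator that satisfies the criterion.

The proof rests on an inequality with explicit constants that holds at any depletion,
\begin{align}
\Big|C-\frac1{2\pi}\int_{\rm BZ}\!\Tr(\rho F)\,d^2q\Big|\le\frac1{4\pi\gamma}\int\!\ave{\nabla^2H}_\Psi\,d^2\theta . \label{eq:fsum}
\end{align}
Here $F=i[\partial_1P,\partial_2P]$, and $\nabla$ is the twist derivative that follows the bands $P$ by Kato's parallel transport \cite{Kato}. The left-hand side is the error of an occupation-weighted Berry curvature, of the type proposed in Ref.~\cite{Neupert} and shown to be inexact in Ref.~\cite{Simon}. The right-hand side is an $f$-sum from which the filled bands have been removed, akin to projected optical sum rules \cite{Mao}. The idea of bounding quantum geometry by an $f$-sum over the gap is taken from Refs.~\cite{Souza,Onishi}, and $P=0$ gives the bound of Onishi and Fu \cite{Onishi}. A direct estimate of the right-hand side is of order $\sqrt\delta$. The stationarity of $\Psi$ improves this to $\delta^{1-\varepsilon}$.

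The condition on the gap cannot be dropped. We construct Hamiltonians with $r=1$, $d=6$ and bounded $\Lambda$, together with a fixed constant projector $P$, for which
\begin{align}
|C|=1,\qquad C_P=0,\qquad \delta=O\big(\gamma\ln(1/\gamma)\big) \label{eq:counter}
\end{align}
as $\gamma\to0$. Their $\rho$ is independent of momentum and arbitrarily close to that of an atomic insulator. Equation~(\ref{eq:main}) is therefore false with any exponent larger than one in place of $1-\varepsilon$. Occupations close to zero and one do not by themselves certify the topology.

Several extensions remain open. The measurement needs a frequency window between $\Lambda$ and the bands omitted from the tight-binding model. The certificate needs an independent lower bound on $\gamma$, and we have not optimized $M$. For the Hamiltonian (\ref{eq:H}), Eq.~(\ref{eq:explicit}) gives a version with explicit constants, at the price of a square-root dependence. Degenerate or strongly depleted states, such as fractional Chern insulators and paramagnetic Mott insulators, are not covered. Their characterization may require the noise correlations of the modulated images.

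\clearpage
\onecolumngrid
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\section{Momentum distribution for lattices with $N$ sites per unit cell}

For the momenta $\ve p$ allowed by the boundary conditions, in any Brillouin zone, we define
\begin{align*}
c_{\ve p,a}=\frac1L\sum_{x\in a}e^{-i\ve p\cdot\ve x}c_x,\qquad
h_{ab}(\ve p)=\sum_{y\in b}h_{xy}e^{-i\ve p\cdot(\ve x-\ve y)}\quad(x\in a).
\end{align*}
The ToF density is the expectation value of $n_{\ve p}=\psi^\dag\psi$ with $\psi=\sum_ac_{\ve p,a}$, and $z_a=\ave{\psi^\dag c_{\ve p,a}}$. Under a shift by a reciprocal lattice vector, both $m=h$ and $m=\rho$ transform as
\begin{align}
m_{ab}(\ve p+\ve G)=e^{-i\ve G\cdot(\bm\tau_a-\bm\tau_b)}m_{ab}(\ve p). \label{eq:cov}
\end{align}
We write $\hat m=\sum m_{xy}c_x^\dag c_y$ for the second quantization of a one-particle operator. This map preserves commutators. The \emph{weight} of a linear combination of fermionic monomials is the sum of the moduli of its coefficients. It bounds the operator norm.

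\section{Sum rules for the driven lattice}

Let $S(t)$ be the derivative of the ToF density with respect to $\lambda$ at $\lambda=0$. For a stationary initial state the Kubo formula gives
\begin{align}
S(t)=\int_0^tg(t-t')\sin(\omega t')\,dt',\qquad
g(t)=i\ave{[N_a,n_{\ve p}(t)]}=i\ave{[N_a(-t),n_{\ve p}]}. \label{eq:kubo}
\end{align}
We define $\alpha_a=g(0)$ and $\beta_a=g'(0)$. Since $S''+\omega^2S=\omega g$, the signal contains both numbers at every driving frequency. Blue detuning only serves to make them easy to extract.

From $[N_a,n_{\ve p}]=c_{\ve p,a}^\dag\psi-\psi^\dag c_{\ve p,a}$ we find $\alpha_a=i(z_a^*-z_a)=2\im z_a$. The second form of $g$ gives $\beta_a=\ave{[[H,N_a],n_{\ve p}]}$. The interaction commutes with $N_a$. Hence $[H,N_a]$ is the second quantization of the anti-Hermitian matrix $m=[h,\Pi_a]$, where $\Pi_a$ projects onto sublattice $a$. With $v=(1,\dots,1)^T$ and $z=\rho v$,
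\begin{align*}
\beta_a=\Tr\big(\rho\,[m,vv^\dag]\big)=z^\dag mv-v^\dag mz=-2\re(v^\dag mz)
=2\re\sum_b\big(h_{ab}z_b-h_{ba}z_a\big).
\end{align*}
This proves Eq.~(\ref{eq:sum}). A trapping potential also commutes with $N_a$ and leaves both identities unchanged.

For $N=2$ the combination $h_{AB}\rho_{BA}-h_{BA}\rho_{AB}$ is imaginary, which gives Eq.~(\ref{eq:two}). As a check, take the filled lower band of free fermions with polar angle $\vartheta$ and band distance $2\epsilon$. Then $\alpha_A=\sin\vartheta\sin\phi$ and $\beta_A=2\epsilon\sin\vartheta\cos\vartheta\cos\phi$. The phase of the oscillation (\ref{eq:osc}) thus contains the distortion factor $\omega/(2\epsilon\cos\vartheta)$ found in Ref.~\cite{Tarnowski}.

\section{Time of flight signal at finite driving frequency}

Constants in this section depend only on the lattice and on $r$. We first bound the derivatives of $g$ by counting nested commutators, as is standard in the theory of heating \cite{Abanin}. The commutator $[H,c_x]=-\sum_yh_{xy}c_y-\sum_yU_{xy}n_yc_x$ has weight at most $\Lambda$. By the Leibniz rule and induction, ${\rm ad}_H^jc_x$ consists of odd monomials of degree at most $2j+1$ within distance $jr$ of $x$, and has weight at most $(2j-1)!!\,\Lambda^j$. A further commutator with $N_a$ multiplies the weight by at most $2j+1$.

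Odd operators with disjoint supports anticommute. For odd $O_x$ supported within distance $jr$ of $x$, the operator $A=L^{-1}\sum_xe^{-i\ve p\cdot\ve x}O_x$ therefore obeys
\begin{align*}
\|A\|^2\le\|\{A,A^\dag\}\|\le{\rm const}\,(j+1)^2\max_x\|O_x\|^2 .
\end{align*}
We apply this to both factors of $n_{\ve p}=\psi^\dag\psi$. We also use $\sum_j\binom lj(2j-1)!!\,(2l-2j-1)!!=2^l\,l!$, which follows from squaring the series of $(1-2x)^{-1/2}$. This gives
\begin{align*}
|g^{(l)}(0)|\le\|[N_a,{\rm ad}_H^ln_{\ve p}]\|\le{\rm const}\,(l+1)^3\,l!\,(2\Lambda)^l .
\end{align*}
Hence $g(t)=\alpha_a+\beta_at+g''(0)t^2/2+O(\Lambda^3t^3)$ for $0\le t\le1/4\Lambda$.

Now let $\omega\ge16\pi\Lambda$, a sufficient condition that we have not optimized. For $t\le4\pi/\omega$, Eq.~(\ref{eq:kubo}) becomes
\begin{align*}
S(t)=p_2(t)-\Big(\frac{\alpha_a}{\omega}-\frac{g''(0)}{\omega^3}\Big)\cos\omega t-\frac{\beta_a}{\omega^2}\sin\omega t+O\Big(\frac{\Lambda^3}{\omega^4}\Big),
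\end{align*}
where the background $p_2$ is a quadratic polynomial. The combination
\begin{align*}
\tilde S(t)=\tfrac18\big[S(t)-3S(t+\pi/\omega)+3S(t+2\pi/\omega)-S(t+3\pi/\omega)\big]
\end{align*}
removes $p_2$ and keeps the oscillation. We obtain the estimates stated in the main text,
\begin{align}
\alpha_a=-\omega\tilde S(0)+O(\Lambda^2/\omega^2),\qquad
\beta_a=-\omega^2\tilde S(\pi/2\omega)+O(\Lambda^3/\omega^2).
\end{align}

\section{Reconstruction of the density matrix}

The total atom number is conserved, so $\sum_a\alpha_a=\sum_a\beta_a=0$ and one of the $N$ modulations is redundant. With the symmetric weights $W_{ab}=-\re h_{ab}$, Eq.~(\ref{eq:sum}) and the static image give
\begin{align}
\sum_{b\ne a}W_{ab}\re(z_a-z_b)=\frac12\Big[\beta_a+\sum_{b\ne a}(\alpha_a+\alpha_b)\im h_{ab}\Big],\qquad
\sum_a\re z_a=n(\ve p).
\end{align}
If $\mathcal W(\ve p)\ne0$, the Laplacian on the left has rank $N-1$ and its kernel consists of the constant vectors. The second equation fixes the constant.

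Suppose that the tunneling amplitudes between different sublattices are real, have one sign and connect all sublattices. Then $\sum_{a<b}W_{ab}(0)(f_a-f_b)^2$ vanishes only for constant real $f$, so $\mathcal W(0)\ne0$. As $\mathcal W$ is real analytic, its zero set is nowhere dense and has measure zero.

Finally, Eq.~(\ref{eq:cov}) implies
\begin{align}
e^{i\ve G\cdot\bm\tau_a}z_a(\ve p+\ve G)=\sum_b\rho_{ab}(\ve p)\,e^{i\ve G\cdot\bm\tau_b}.
\end{align}
The functions $\ve G\mapsto e^{i\ve G\cdot\bm\tau_b}$ are distinct characters of the reciprocal lattice and are thus linearly independent. There are therefore $N$ vectors $\ve G_l$ for which the matrix $e^{i\ve G_l\cdot\bm\tau_b}$ is invertible. This determines $\rho(\ve p)$ whenever all $\mathcal W(\ve p+\ve G_l)$ are nonzero.

In the hexagonal lattice, $\rho_{AB}$ and $h_{AB}$ acquire a factor $e^{\pm2\pi i/3}$ between neighboring zones. Two zones then give $\rho_{AB}$ everywhere. They give the populations everywhere except at the bare Dirac points $h_{AB}=0$, where a continuous $\rho$ is fixed by its surroundings.

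\section{Twisted Hamiltonian and parallel transport}

From here on, constants in $O(\cdot)$ may depend on the lattice, $r$, $d$, $P$ and the auxiliary parameters $\sigma$ and $n$ below. They never depend on $L$, $\bm\theta$ or the coefficients of $H$.

The twisted Hamiltonian $H(\bm\theta)$ follows from replacing $c_x$ by $e^{i\bm\theta\cdot\ve x}c_x$ in every term, with the positions in that term unwrapped. This shifts $h(\ve k)$ to $h(\ve k+\bm\theta)$. The family $P(\ve q)$ is infinitely differentiable and obeys Eq.~(\ref{eq:cov}). At twist $\bm\theta$ we identify it with the one-particle projector $\bigoplus_{\ve k}P(\ve k+\bm\theta)$, and likewise for other matrix functions.

A shift of $\bm\theta$ by $\ve G/L$ conjugates all these operators with the fixed unitary $\exp(i\sum_x\ve G\cdot\ve x\,n_x/L)$. Expectation values are therefore periodic on a twist torus of area $|{\rm BZ}|/L^2$. The unique ground state is translation invariant, and we write $\rho_{ab}(\ve k+\bm\theta)=\ave{c_{\ve k,b}^\dag c_{\ve k,a}}_{\Psi(\bm\theta)}$. Summing over $\ve k$ and integrating over $\bm\theta$ covers the Brillouin zone once, so
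\begin{align*}
\int\ave{\hat m}_\Psi\,d^2\theta=\int_{\rm BZ}\Tr(\rho m)\,d^2q .
\end{align*}

The real-space kernel of a smooth matrix function is the periodization of a kernel that decays faster than any power. Since $|a+b|^\sigma\le|a|^\sigma+|b|^\sigma$ for $0<\sigma\le1$, we have
\begin{align}
\sum_y|m_{xy}|^\sigma=O(1) \label{eq:decay}
\end{align}
for $m=P$, $Q$, their twist derivatives and products of these.

With $\partial_j=\partial/\partial\theta_j$ we define
\begin{align*}
K_j=[\partial_jP,P],\qquad D_j=\partial_j-\hat K_j,\qquad
\nabla_jO=\partial_jO-[\hat K_j,O],\qquad \nabla^2=\nabla_1^2+\nabla_2^2 .
\end{align*}
The matrix $K_j$ is anti-Hermitian. Differentiating $P^2=P$ gives $K_j=\partial_jP\,(2P-1)=(1-2P)\,\partial_jP$ and $[K_j,P]=\partial_jP$. It follows that $\partial_1K_2-\partial_2K_1=-2[\partial_1P,\partial_2P]$ and $[K_1,K_2]=-[\partial_1P,\partial_2P]$. Therefore
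\begin{align}
[D_1,D_2]=-i\hat F,\qquad \nabla_j\Nex=0, \label{eq:curv}
\end{align}
where $\Nex=\hat Q+\Tr P-\hat P$ counts particles and holes. Equation~(\ref{eq:delta}) reads $\delta=\max_{\bm\theta}\ave{\Nex}_\Psi/L^2$.

The kernel of $\Nex$ is spanned by the Slater determinant $\Phi(\bm\theta)$ that fills $P$. Thus $D_j\Phi$ is an imaginary multiple of $\Phi$, and $E_\Phi=\ave H_\Phi$ satisfies $\partial_j^nE_\Phi=\ave{\nabla_j^nH}_\Phi$. Moreover, $\nabla_j$ is a derivation with $\nabla_jc_x=\sum_y(K_j)_{xy}c_y$. Estimating weights with Eq.~(\ref{eq:decay}) gives
\begin{align}
\|\nabla_j^nH\|=O(\Lambda L^2). \label{eq:high}
\end{align}

\section{Many-body Chern number and covariant sum rule}

The Chern number is $C=\frac1{2\pi}\int\Omega\,d^2\theta$ with $\Omega=-2\im\ave{\partial_1\Psi|\partial_2\Psi}$. In a local smooth gauge let $\mathcal A_j=i\ave{\Psi|D_j\Psi}$, and let $\chi_j$ be the component of $D_j\Psi$ orthogonal to $\Psi$. Since $\ave{\Psi|D_j\Psi}$ is imaginary, Eq.~(\ref{eq:curv}) gives
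\begin{align*}
\partial_1\mathcal A_2-\partial_2\mathcal A_1=-2\im\ave{\chi_1|\chi_2}+\ave{\hat F}_\Psi .
\end{align*}
The left-hand side differs from $\Omega$ by the curl of the periodic field $-i\ave{\hat K_j}_\Psi$, which integrates to zero. Hence
\begin{align}
\Big|2\pi C-\int_{\rm BZ}\Tr(\rho F)\,d^2q\Big|\le\int\big(\|\chi_1\|^2+\|\chi_2\|^2\big)d^2\theta . \label{eq:gauss}
\end{align}

Applying $D_j$ to $(H-E)\Psi=0$ gives $(H-E)D_j\Psi=-(\nabla_jH-\partial_jE)\Psi$. We apply $D_j$ once more and project onto $\Psi$, which yields
\begin{align}
\ave{\nabla_j^2H}_\Psi-\partial_j^2E=2\ave{\chi_j|H-E|\chi_j}\ge2\gamma\|\chi_j\|^2 . \label{eq:metric}
\end{align}
The last step holds because $\chi_j$ has the same particle number as $\Psi$. The term $\partial_j^2E$ integrates to zero, so Eqs.~(\ref{eq:gauss}) and (\ref{eq:metric}) prove Eq.~(\ref{eq:fsum}).

\section{Energy of weakly depleted states}

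We fix a twist and call a normalized state \emph{dilute} if it is translation invariant and has $\ave{\Nex}\le\delta L^2$. The ground state is dilute. We show that \emph{every} dilute state $\Psi'$ satisfies
\begin{align}
|\ave H_{\Psi'}-E_\Phi|=O(\Lambda L^2\delta^{1-\sigma})\qquad\text{for each }0<\sigma<1. \label{eq:energy}
\end{align}

For nonzero $C_P$ there is no basis of rapidly decaying Wannier functions, so we use the overcomplete operators
\begin{align*}
b_{x,+}=\sum_yQ_{xy}c_y,\qquad b_{x,-}=\sum_yP_{xy}^*c_y^\dag,\qquad c_x=b_{x,+}+b_{x,-}^\dag .
\end{align*}
We abbreviate their labels by $\xi,\zeta$. The $b_\xi$ annihilate $\Phi$, anticommute with each other and have norm at most one. The matrix $\Gamma_{\xi\zeta}=\{b_\xi,b_\zeta^\dag\}$ is the projector $Q\oplus P^*$. We have $\sum_\xi b_\xi^\dag\Gamma_{\xi\zeta}=b_\zeta^\dag$ and $\sum_\xi b_\xi^\dag b_\xi=\Nex$. By translation invariance, $\|b_\xi\Psi'\|\le\sqrt\delta$ in a dilute state.

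A nonconstant normal-ordered monomial begins with some $b^\dag$ or ends with some $b$. Its expectation value in $\Psi'$ therefore has modulus at most $\sqrt\delta$, and at most $\delta$ if it does both. Normal ordering thus shows that any product $B$ of a bounded number of operators $b,b^\dag,c,c^\dag$ obeys
\begin{align}
|\ave B_{\Psi'}-\ave B_\Phi|=O(\sqrt\delta). \label{eq:root}
\end{align}

We now normal order the Hamiltonian,
\begin{align*}
H=E_\Phi+H_{\rm mix}+\sum_{l=1}^d(T_l+T_l^\dag),\qquad
T_l=\sum_{\bm\zeta}w(\bm\zeta)\,b_{\zeta_1}^\dag\cdots b_{\zeta_l}^\dag .
\end{align*}
There are $O(L^2)$ monomials, each with a coefficient $O(\Lambda)$. Those in $H_{\rm mix}$ contain both $b^\dag$ and $b$, so $\ave{H_{\rm mix}}_{\Psi'}=O(\Lambda L^2\delta)$. For the remaining terms we introduce the amplitudes
\begin{align*}
t(\bm\xi)=\ave{b_{\xi_l}\cdots b_{\xi_1}H}_\Phi=\sum_{\bm\zeta}w(\bm\zeta)\det\big[\Gamma_{\xi_i\zeta_j}\big],
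\qquad\text{so that}\qquad
T_l=\frac1{l!}\sum_{\bm\xi}t(\bm\xi)\,b_{\xi_1}^\dag\cdots b_{\xi_l}^\dag .
\end{align*}
These amplitudes obey two bounds. First, expanding the determinant and using Eq.~(\ref{eq:decay}) gives
\begin{align}
\sum_{\bm\xi}|t(\bm\xi)|^\sigma=O(\Lambda^\sigma L^2). \label{eq:t1}
\end{align}
Second, let $B=b_{\xi_l}\cdots b_{\xi_1}$. Then $t(\bm\xi)=\ave{[B,H]}_\Phi$, because $B\Phi=0$. On the other hand $\ave{[B,H]}_\Psi=0$, because $\Psi$ is an eigenstate. This is the generalized Brillouin condition of quantum chemistry \cite{Kutzelnigg}. By the Leibniz rule and Eq.~(\ref{eq:decay}), $[B,H]$ is a combination of products of bounded length with weight $O(\Lambda)$. Equation~(\ref{eq:root}), applied to $\Psi$, gives
\begin{align}
\max_{\bm\xi}|t(\bm\xi)|=O(\Lambda\sqrt\delta). \label{eq:t2}
\end{align}
Combining Eqs.~(\ref{eq:t1}) and (\ref{eq:t2}), we find
\begin{align*}
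|\ave{T_l}_{\Psi'}|\le\sqrt\delta\;\big(\max|t|\big)^{1-\sigma}\sum|t|^\sigma=O(\Lambda L^2\delta^{1-\sigma/2}).
\end{align*}
Since $\delta\le N$, Eq.~(\ref{eq:energy}) follows.

\section{Bound in terms of the depletion}

We fix $\bm\theta$ and a coordinate direction $\ve e_j$. We transport the ground state along the line $\bm\theta+u\ve e_j$, $u\in\mathbb R$, by solving
\begin{align*}
\partial_u\Psi_u=\hat K_j(\bm\theta+u\ve e_j)\Psi_u,\qquad \Psi_0=\Psi(\bm\theta).
\end{align*}
This evolution is unitary, commutes with translations and satisfies $\partial_u\ave O_{\Psi_u}=\ave{\nabla_jO}_{\Psi_u}$. By Eq.~(\ref{eq:curv}), $\Psi_u$ is dilute at the twist $\bm\theta+u\ve e_j$. Consider
\begin{align*}
e(u)=\ave{H(\bm\theta+u\ve e_j)}_{\Psi_u}-E_\Phi(\bm\theta+u\ve e_j).
\end{align*}
Equation~(\ref{eq:energy}) gives $\sup|e|=O(\Lambda L^2\delta^{1-\sigma})$, and Eq.~(\ref{eq:high}) gives $\sup|e^{(n)}|=O(\Lambda L^2)$.

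The Landau--Kolmogorov inequality \cite{Kolmogorov} states that $\sup|e''|\le c_n(\sup|e|)^{1-2/n}(\sup|e^{(n)}|)^{2/n}$ for $n>2$ and any $n$ times continuously differentiable function on the real line. We choose $\sigma$ and $n$ with $(1-\sigma)(1-2/n)\ge1-\varepsilon$. Then
\begin{align*}
\ave{\nabla_j^2H}_\Psi-\partial_j^2E_\Phi=e''(0)=O(\Lambda L^2\delta^{1-\varepsilon}).
\end{align*}
The term $\partial_j^2E_\Phi$ integrates to zero, and the twist torus has area $O(L^{-2})$. The right-hand side of Eq.~(\ref{eq:fsum}) is therefore $O(\Lambda\delta^{1-\varepsilon}/\gamma)$.

For the left-hand side we use $2\pi C_P=\int_{\rm BZ}\Tr(PF)\,d^2q$. Since $F$ commutes with $P$,
\begin{align*}
|\Tr[(\rho-P)F]|=\big|\Tr[Q\rho QF]-\Tr[P(1-\rho)PF]\big|\le\|F\|\Tr[Q\rho+P(1-\rho)].
\end{align*}
The integral of this expression is $O(\delta)$. This completes the proof of Eq.~(\ref{eq:main}).

It remains to show that the depletion hardly depends on the twist. Any twist is reached from zero along parts of two closed lines of length $O(1/L)$, parallel to primitive reciprocal vectors. Equation~(\ref{eq:metric}) holds for the derivative along such a line. Together with Eq.~(\ref{eq:high}) it gives $\oint\|\chi\|^2=O(\Lambda L/\gamma)$, and hence $\oint\|\chi\|=O(\sqrt{\Lambda/\gamma})$. The gap and Eq.~(\ref{eq:decay}) also give
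\begin{align*}
{\rm Var}(\Nex)\le\frac1{2\gamma}\ave{[\Nex,[H,\Nex]]}_\Psi=O(\Lambda L^2/\gamma).
\end{align*}
By Eq.~(\ref{eq:curv}), the derivative of $\ave{\Nex}_\Psi$ along the line is $2\re\ave{\chi|\Nex|\Psi}$. Its modulus is at most $2\|\chi\|\sqrt{{\rm Var}(\Nex)}$. Thus $\ave{\Nex}_\Psi/L^2$ varies by $O(\Lambda/\gamma L)$.

\section{Explicit constants for density interactions}

For the Hamiltonian (\ref{eq:H}) let $\bar U=\max_x\sum_y|U_{xy}|$ and $\eta=\max_{\ve q}\|\rho-P\|$. With $K^{(2)}=\sum_j(K_j^2-\partial_jK_j)$ we define
\begin{align*}
I_1=\sum_j\int_{\rm BZ}\Tr\big[(\partial_jP)^2\big]d^2q,\qquad
I_2=\Big(N|{\rm BZ}|\int_{\rm BZ}\Tr\big[K^{(2)\dag}K^{(2)}\big]d^2q\Big)^{1/2}.
\end{align*}
On matrices we write $\nabla_jh=\partial_jh-[K_j,h]$. We claim that
\begin{align}
\Big|C-\frac1{2\pi}\int_{\rm BZ}\Tr(\rho F)\,d^2q\Big|\le\frac1{4\pi\gamma}\Big[\int_{\rm BZ}\Tr\big[(\rho-P)\nabla^2h\big]d^2q+\bar U\big(\sqrt{2\eta}+2\eta\big)(6I_1+2I_2)\Big]. \label{eq:explicit}
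\end{align}
Because $\int\ave{\nabla^2H}_\Phi\,d^2\theta=0$, we may subtract the expectation value in $\Phi$ in Eq.~(\ref{eq:fsum}). The one-body part then gives the first term.

For the interaction, write $c^\dag(f)=\sum_xf_xc_x^\dag$ and consider $c^\dag(f_1)c(f_2)c^\dag(f_3)c(f_4)$. We split $c(f_4)=c(Qf_4)+c(Pf_4)$ and anticommute $c(Pf_4)$ to the far left. This produces two quartic and two quadratic terms. The quartic terms vanish in $\Phi$. In $\Psi$ they contribute at most $\sqrt{2\eta}\prod\|f_i\|$, because $\|c(Qf)\Psi\|\le\sqrt\eta\,\|Qf\|$ and $\|c^\dag(Pf)\Psi\|\le\sqrt\eta\,\|Pf\|$. Each quadratic term differs between $\Psi$ and $\Phi$ by at most $\eta\prod\|f_i\|$.

We now expand $\nabla^2(n_xn_y)$ by the Leibniz rule, using $\nabla_jc^\dag(f)=c^\dag(\partial_jf-K_jf)$. With $e_x$ the unit vector of site $x$, the products $\prod\|f_i\|$ add up to at most $k_x+k_y$, where
\begin{align*}
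k_x=2\|K^{(2)}e_x\|+6\sum_j\|K_je_x\|^2 .
\end{align*}
Finally, $\int\sum_xk_x\,d^2\theta\le2I_2+6I_1$ by the Cauchy--Schwarz inequality and $\Tr(K_j^\dag K_j)=\Tr[(\partial_jP)^2]$. This proves Eq.~(\ref{eq:explicit}).

\section{Counting the defects}

If $\|\rho-P\|<1/2$, no matrix on the segment from $P$ to $\rho$ has the eigenvalue $1/2$. The eigenvectors of $\rho$ with occupation above $1/2$ thus have the Chern number $C_P$. The remaining step is the usual vortex count \cite{Kohmoto}.

For each spin component we write this eigenvector as $(\cos\frac\vartheta2,\,-e^{i\phi}\sin\frac\vartheta2)^T$. Its Berry connection $-\sin^2(\vartheta/2)\,\partial_j\phi$ is periodic. It has a circulation $-2\pi\nu_i$ around the defects with $\vartheta=\pi$, where $\rho_{BB}>\rho_{AA}$, and is regular elsewhere. Stokes' theorem gives the first equality in Eq.~(\ref{eq:count}). The second follows because the winding numbers on a torus sum to zero.

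\section{A Hall insulator without pseudo-spin texture}

We take a square lattice with four orbitals at each lattice point and two fermions per cell. Orbitals 1 and 2 carry the Qi--Wu--Zhang Hamiltonian \cite{QWZ} $\ve d(\ve q)\cdot\bm\sigma$, with
\begin{align*}
\ve d=(\sqrt\mu\sin q_1,\ \sqrt\mu\sin q_2,\ s-\mu),\qquad s=2-\cos q_1-\cos q_2,\qquad 0<\mu\le\tfrac13 .
\end{align*}
Orbitals 3 and 4 are uncoupled and have the energies $-1$ and $+1$. We call this free Hamiltonian $H_0$. The component $d_3$ is negative at exactly one of the four simple zeros of $(d_1,d_2)$, so $|C|=1$.

For $s\le1$ we have $\sin^2q_1+\sin^2q_2\ge s$, and thus $|\ve d|^2\ge\mu s+(s-\mu)^2\ge(s+\mu)^2/4$. For $s\ge1$ we have $|\ve d|\ge s-\mu\ge(s+\mu)/2$. The gap is therefore at least $\gamma=\mu$ at every twist.

The occupation of orbital 1, which equals the hole occupation of orbital 2, is
\begin{align*}
f(\ve q)=\frac12\Big(1-\frac{d_3}{|\ve d|}\Big)\le\frac{4\mu}{s+\mu}.
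\end{align*}
The bound is trivial for $s\le\mu$. For $s\ge\mu$ it follows from $f\le(d_1^2+d_2^2)/2|\ve d|^2$ and $d_1^2+d_2^2\le2\mu s$. For large $L$, the momentum average is thus $\bar f=O(\mu\ln(1/\mu))$ at every twist.

We now let orbitals 3 and 4 record the positions of the particles and holes. In each cell, $X=1-(c_3-c_4)^\dag(c_3-c_4)$ exchanges these two orbitals. With $\Pi^{\rm odd}$ and $\Pi^{\rm even}$ projecting onto odd and even $n_1+n_2$, we set
\begin{align*}
V=\prod_{\ve R}\big(\Pi^{\rm odd}_{\ve R}+\Pi^{\rm even}_{\ve R}X_{\ve R}\big),\qquad H=VH_0V .
\end{align*}
The unitary $V$ is its own inverse and conserves the particle number in each cell. It therefore commutes with the twisting, and $H$ has the same gap and Chern number as $H_0$. One finds
\begin{align*}
Vc_{\ve R,i}V=c_{\ve R,i}X_{\ve R}\quad(i=1,2),\qquad
V(n_4-n_3)V=(\Pi^{\rm odd}-\Pi^{\rm even})(n_4-n_3).
\end{align*}
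Hence $H$ has $r=1$ and $d=6$, and $\Lambda$ is bounded uniformly in $\mu$.

In the ground state of $H_0$, orbitals 3 and 4 are in a product state with $\ave{X_{\ve R}}=0$. In the ground state of $H$, all one-body correlations of orbitals 1 and 2 between different cells therefore vanish. Those involving orbitals 3 or 4 vanish as well, because $n_3+n_4=1$ in every cell. Thus $\rho$ does not depend on $\ve k$ at any twist.

We choose $P={\rm diag}(0,1,1,0)$, so that $C_P=0$. Orbitals 1 and 2 contribute $2\bar f$ to the depletion. Orbitals 3 and 4 contribute twice the probability of even $n_1+n_2$, and this probability is at most $2\bar f$. Hence $\delta\le6\max_{\bm\theta}\bar f=O(\gamma\ln(1/\gamma))$, which is Eq.~(\ref{eq:counter}). For every $a>1$, the quantity $\delta+\Lambda\delta^a/\gamma$ tends to zero with $\mu$, while $|C-C_P|=1$.

\end{document}
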